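\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\att}{\operatorname{att}}
\newcommand{\pr}[1]{\textup{\textsf{#1}}}

\title{How Little Does It Take to Reuse an Answer?\\
Short Proofs for the Isomorphic-Priors Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery do we need to understand when an optimal value, once computed, can be reused on a renamed copy of the input? Dorfman et al.\ (FOCS 2026) introduced the Isomorphic-Priors model for such reuse and proved four main theorems about it. We give short proofs of all four.

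\textbf{(1)} The deterministic near-linear algorithms, for paths and for games, come from one loop that visits color classes in numerical order. We analyze it from scratch, with no appeal to results on the Weisfeiler--Leman algorithm.

\textbf{(2)} The randomized algorithms, for spanning trees and triangles, keep the original polynomials and need only a table of random numbers and a random prime.

\textbf{(3)} The lower bounds do not need isomorphism-preserving reductions. A reduction from Graph Isomorphism may use the vertex order of one of its two graphs, and with this freedom textbook gadgets handle all 23 problems.
\end{abstract}

\section{Introduction}

Suppose we have paid to solve a hard instance, and it returns with its vertices renamed. Must we pay again? Dorfman, D\"oring, Herold, Neuen, Spoerhase, Nanongkai and Wu~\cite{DDH} showed that the answer depends on the problem: for some NP-hard problems reuse takes near-linear time, while for others it is as hard as Graph Isomorphism ($\GI$). This paper gives a shorter route to both conclusions.

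\paragraph{Model: Isomorphic Priors.}
An algorithm preprocesses \emph{priors} $G_1,\dots,G_k$, supplied with their values $\opt(G_i)$. On a later \emph{query} $H$ it returns $\opt(H)$ or abstains, and it may abstain only if $H$ is isomorphic to no prior. Graphs have $n$ vertices and $m$ edges. Isomorphisms respect weights, terminals and all other data.

\subsection{Our Results}

We reprove Theorems 1.1--1.4 of~\cite{DDH}, under the same numbers.

\paragraph{Algorithmic Results.}
Let each edge carry a vector of non-negative weights, and add up these vectors along an $s$-$t$ path or over a spanning tree. The \emph{constrained} problems have two coordinates, and minimize one subject to a budget on the other. The $\ell_p$ problems minimize the $\ell_p$-norm of the sum.

\begin{theorem}[NP-hard Problems]\label{thm:np}
With isomorphic priors, \pr{Constrained Shortest Path} and $\ell_p$-\pr{Shortest Path} can be solved deterministically with preprocessing time $\tO(km)$ and query time $\tO(m)$. \pr{Constrained Spanning Tree} and $\ell_p$-\pr{Spanning Tree} can be solved with high probability with preprocessing time $\tO(kn^\omega)$ and query time $\tO(n^\omega)$.
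\end{theorem}

\pr{Replacement Path} asks, for each edge $e$ of a given shortest $s$-$t$ path, for the $s$-$t$ distance in $G-e$. \pr{Negative Triangle} asks whether some triangle has negative total weight.

\begin{theorem}[Problems in P]\label{thm:p}
The deterministic bounds of Theorem~\ref{thm:np} hold for \pr{Replacement Path}, and the randomized bounds hold for \pr{Negative Triangle}.
\end{theorem}

\begin{theorem}[Infinite-Duration Games]\label{thm:games}
The deterministic bounds of Theorem~\ref{thm:np} hold for parity, mean payoff, energy and simple stochastic games.
\end{theorem}

\paragraph{Conditional Lower Bounds.}
The last theorem concerns a single prior.

\begin{theorem}[Hardness]\label{thm:hard}
Let $\Pi$ be one of \pr{3-SAT}, \pr{Max 2-SAT}, \pr{Clique}, \pr{Coloring}, \pr{3-Coloring}, \pr{Clique Cover}, \pr{Exact Cover}, \pr{Set Cover}, \pr{Set Packing}, \pr{Hitting Set}, \pr{Vertex Cover}, \pr{Max Cut}, \pr{Steiner Tree}, \pr{Feedback Arc Set}, \pr{Feedback Vertex Set}, directed or undirected \pr{Hamiltonian Cycle}, \pr{3D-Matching}, \pr{0/1-Integer Linear Programming}, $k$-\pr{Median}, \pr{Metric TSP}, \pr{TSP} with any approximation factor, or $k$-\pr{Center} with factor $2-\varepsilon$.

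If $\Pi$ can be solved for one prior with polynomial preprocessing and query times, then $\GI\in\mathsf P$. If it can be solved for one prior with unlimited preprocessing, a data structure of polynomial size and polynomial query time, then $\GI\in\mathsf{coMA}$.
\end{theorem}

We do not revisit the supplementary results of~\cite{DDH}, such as those on maximum flow or on reconstructing solutions.

\subsection{Organization}

Section~\ref{sec:overview} explains what is simplified. Sections~\ref{sec:related} and~\ref{sec:model} cover earlier work and conventions. Sections~\ref{sec:poly} and~\ref{sec:color} construct the two signatures behind the algorithms, and Section~\ref{sec:lower} gives the reductions. Section~\ref{sec:end} deduces the four theorems.

\section{Overview}\label{sec:overview}

\paragraph{Polynomials (Details in Section~\ref{sec:poly}).}
Here the idea is that of~\cite{DDH}, and our changes are small. We treat trees and triangles together and drop the hash family and its FFT evaluation. We also choose the prime at random. This settles a point not addressed there: the coefficients can be as large as $n^{n-2}$, so different polynomials could agree modulo a fixed small prime.

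\paragraph{Colors (Details in Section~\ref{sec:color}).}
The near-linear algorithms of~\cite{DDH} define Weisfeiler--Leman (WL) equivalence, import the canonical refinement algorithm of~\cite{BBG}, and derive from it a complete invariant for that equivalence. Separate inductions then handle constrained paths, replacement paths, energy games and stochastic games.

We need only \emph{some} stable coloring that ignores vertex names, so we never compare ours with WL or show that it is coarsest. We scan each color once. The set scanned for color $i$ consists of the final class $i$ and some later classes, so stability follows by solving a triangular system. Graphs with the same color statistics then have the same tree of walks, and each of the problems is a question about that tree. The price is one more logarithmic factor than in~\cite{BBG}, which $\tO$ absorbs.

\paragraph{Lower Bounds (Details in Section~\ref{sec:lower}).}
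In~\cite{DDH}, hardness is carried between promise problems by reductions that respect all isomorphisms. This forbids even the usual splitting of a long clause, so \pr{3-SAT} is reached through \pr{SAT}, \pr{Coloring} and Lov\'asz's reduction to \pr{3-Coloring}.

However, to test whether $X\cong Y$, one builds the prior from $(X,X)$ and the query from $(X,Y)$. The first graph is never renamed, so its vertex order is free to use. It orders all our clauses and sets, and ordinary gadgets then apply. This also matters for \pr{Hamiltonian Cycle} and \pr{3D-Matching}: Karp's reductions to them, invoked in~\cite[Appendix B.2]{DDH}, choose orders that an isomorphism need not respect.

\section{Related Works}\label{sec:related}

\paragraph{Isomorphic Priors.}
The model, the theorems, the use of signatures and the choice of color refinement and of the two polynomials are due to~\cite{DDH}. That paper also gives proofs through homomorphism counts and 2-WL. It further reports a unified 2-WL approach of Neuen, whose query time is linear in $k$.

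\paragraph{Partition Refinement.}
The smaller-half rule is Hopcroft's~\cite{Hop}. Near-linear color refinement goes back to~\cite{CC,PT}, and was made canonical by Berkholz, Bonsma and Grohe~\cite{BBG}. From Valmari's automaton minimization~\cite{Val} we take the device of giving the smaller half the new number, which removes the worklist; see also~\cite{JW}. The link between stable colorings and trees of walks is classical~\cite{Ang}. What we add is a brief and complete analysis of the version needed here.

\paragraph{Reductions.}
As in~\cite{DDH}, we start from Kozen's graph~\cite{Koz} and use the non-isomorphism protocol of~\cite{GMW} in the manner of Lozano and Tor\'an~\cite{LT}. Reductions that use no order at all were studied in~\cite{LG,Dah}. Most of our gadgets are Karp's~\cite{Karp} or variants of his. The others are the familiar ones for coloring~\cite{GJS}, cuts~\cite{Bar}, clustering~\cite{GK,HN} and edge clique covers~\cite{KSW}, and a variant of the two-way path for Hamiltonicity~\cite{Sip}. Our contribution is to observe that one-sided symmetry suffices and makes these gadgets usable.

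\section{The Model of Computation}\label{sec:model}

Weights, terminal marks and similar data are \emph{attributes} $\att(v)$ and $\att(e)$, each of $O(1)$ machine words.\footnote{Longer attributes can first be replaced by their indices in a dictionary of those occurring in the priors. A query with an attribute outside the dictionary is isomorphic to no prior.} Global parameters, such as the budget, are shared by all instances. For path problems we discard isolated non-terminals, so that $n=O(m)$. The notation $\tO$ hides factors polylogarithmic in the total input size, and $\tO(n^\omega)$ is the cost of multiplying $n\times n$ matrices. \emph{High probability} means error $O(N^{-c})$ for any chosen constant $c$, where $N\ge n$ is the size of an instance and the query is independent of the algorithm's coins.

A \emph{signature} is a string $f(G)$ that is equal on isomorphic instances. Suppose it can be computed in time $T$. We store each $\opt(G_i)$ in a trie under the key $f(G_i)$. Given $H$, we look up $f(H)$ and abstain if it is absent. This takes preprocessing time $\tO(kT)$ and query time $\tO(T)$, and it is correct provided that
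\begin{equation}\label{eq:sound}
f(G_i)=f(H)\ \Longrightarrow\ \opt(G_i)=\opt(H)\qquad\text{for all }i.
\end{equation}

\section{Algorithms via Polynomial Fingerprints}\label{sec:poly}

Let $n\ge3$, and let $\mathcal F(G)$ be either the family of spanning trees or the family of triangles of the simple undirected graph $G$. With a variable $x_a$ for each attribute $a$, define the integer polynomial
\[
P_G=\sum_{F\in\mathcal F(G)}\ \prod_{e\in F}x_{\att(e)}.
\]

\begin{lemma}\label{lem:poly}
After $\tO(kn^2)$ setup time, one can compute in time $\tO(n^\omega)$ a signature $f$ such that, with high probability, $f(G_i)=f(H)$ implies $P_{G_i}=P_H$ for all $i$.
\end{lemma}

\begin{proof}
\textbf{Setup:} Let $M=(kN)^{c+2}$. Draw a uniform prime $q\in[M,2M]$ by rejection sampling. For each attribute $a$ of the priors, draw an independent uniform $r_a\in[M]$ and keep it in a search tree. On a query with any other attribute we may abstain. Put $f(G)=P_G(r)\bmod q$.

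\textbf{Running time:} Let $A$ be the adjacency matrix over $\mathbb F_q$ with entries $r_{\att(e)}$. For triangles, $f(G)=\operatorname{Tr}(A^3)/6$. For spanning trees, Kirchhoff's matrix-tree theorem says that $f(G)$ is the determinant of $\operatorname{diag}(A\mathbf 1)-A$ with its first row and column deleted. Both take $\tO(n^\omega)$ time~\cite{BH}.

\textbf{Correctness:} Suppose $P_{G_i}\ne P_H$, and let $\Delta=P_{G_i}(r)-P_H(r)\in\mathbb Z$. The degrees are at most $n$, so $\Pr[\Delta=0]\le n/M$ by the Schwartz--Zippel lemma~\cite{Sch}. Each family has at most $n^n$ members, so $|\Delta|\le(nM)^n\le M^{2n}$. Hence a nonzero $\Delta$ is divisible by at most $2n$ of the $\Omega(M/\log M)$ primes in $[M,2M]$. Summing over the priors, the error is $O(kn\log M/M)=O(N^{-c})$.
\end{proof}

\section{Algorithms via One Pass over the Colors}\label{sec:color}

Graphs in this section are directed; an undirected edge counts as two arcs. Let $d_a(u,S)$ be the number of edges with attribute $a$ from $u$ into the set $S$. A vertex coloring is \emph{stable} if vertices of the same color have the same attribute and the same value of $d_a(\cdot,C)$, for every $a$ and every color class $C$.

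\begin{lemma}\label{lem:color}
A stable coloring $\chi_G\colon V(G)\to[n]$ can be computed deterministically in time $\tO(n+m)$, in such a way that every isomorphism $G\to H$ carries $\chi_G$ to $\chi_H$.
\end{lemma}

\begin{proof}
To \emph{split by} a vertex set $T$, go through the classes $C$ that meet both $T$ and its complement, in order of color. Give the next unused color to the smaller of $C\cap T$ and $C\setminus T$, choosing $C\cap T$ in a tie. The algorithm is as follows.
\begin{quote}
Color each vertex by the rank of its attribute among the distinct vertex attributes.

For $i=1,2,\dots$, as long as color $i$ is in use: let $S_i$ be the set of vertices of color $i$ at the start of this round. Split by each nonempty set $T_{a,r}=\{u: d_a(u,S_i)=r\}$ with $r\ge1$, in lexicographic order of $(a,r)$.
\end{quote}
No rule refers to a vertex name, so an isomorphism preserves the colors after every step. Classes never become empty, so there are at most $n$ rounds, one for each final color.

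\textbf{Stability:} Let $C_1,C_2,\dots$ be the final classes. Round $i$ makes $d_a(\cdot,S_i)$ constant on each class, and later splits preserve this. Classes only split and the color of a vertex only increases. Thus $S_i$ is the union of $C_i$ and some classes $C_j$ with $j>i$, and
\[
d_a(\cdot,C_i)=d_a(\cdot,S_i)-\sum_{j>i,\ C_j\subseteq S_i}d_a(\cdot,C_j).
\]
By downward induction on $i$, the left side is constant on each final class.

\textbf{Running time:} Keep each class as a doubly linked list with its size. Splitting by $T$ costs $\tO(|T|)$: sort $T$ by color, and scan a whole class $C$ only when $C\setminus T$ is to be recolored, in which case $|C|<2|C\cap T|$. The sets $T_{a,r}$ are found by sorting the edges entering $S_i$, and their total size is at most the number of those edges. So round $i$ costs $\tO\big(\sum_{v\in S_i}(1+\operatorname{indeg}v)\big)$. Whenever a vertex changes color, the size of its class at least halves. Each vertex therefore lies in at most $1+\log_2n$ of the sets $S_i$, which gives the bound.
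\end{proof}

Now replace each vertex name in $G$ by its color. That is, let $f(G)$ consist of the sorted lists, with repetitions, of the pairs $(\chi_G(v),\att(v))$ for all vertices $v$ and the triples $(\chi_G(u),\att(uv),\chi_G(v))$ for all edges $uv$. By Lemma~\ref{lem:color}, this is a signature computable in time $\tO(n+m)$.

Suppose a start vertex $s$ is marked by an attribute that no other vertex has. The \emph{unfolding} of $G$ is the rooted tree of all finite walks from $s$, in which the children of a walk are its extensions by one edge. Each walk is labeled with the attributes of its last vertex and last edge.

\begin{lemma}\label{lem:unfold}
If $f(G)=f(H)$, then $G$ and $H$ have isomorphic unfoldings.
\end{lemma}

\begin{proof}
The first list determines the size and attribute of each class. In particular, the two start vertices have the same color. By stability, for a vertex $u$ of color $i$ in either graph, $d_a(u,C_j)$ is the multiplicity of $(i,a,j)$ in the second list divided by $|C_i|$. So if $u\in V(G)$ and $u'\in V(H)$ have the same color, some bijection between their outgoing edges preserves attributes and the colors of heads. Apply these bijections level by level from the roots.
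\end{proof}

\section{Conditional Lower Bounds}\label{sec:lower}

Throughout, $X$ is a graph on the ordered set $[n]$ with $n\ge4$, and $Y$ is another graph with $n$ vertices.

\subsection{One-Sided Reductions}

\begin{definition}
A \emph{one-sided reduction} to $\Pi$ computes from $(X,Y)$, in polynomial time, an instance $R_X(Y)$ of $\Pi$ and a \emph{target} $\beta$ such that
\begin{enumerate}
\item[(a)] $\opt(R_X(Y))=\beta$ if and only if $X\cong Y$, and
\item[(b)] $Y\cong Y'$ implies $R_X(Y)\cong R_X(Y')$.
\end{enumerate}
For a decision problem the target is YES. For a minimization problem, the reduction has \emph{gap} $\rho$ if $\opt(R_X(Y))>\rho\beta$ whenever $X\not\cong Y$.
\end{definition}

Nothing is required when $X$ is renamed.

\begin{lemma}\label{lem:one}
Both implications of Theorem~\ref{thm:hard} hold for every problem with a one-sided reduction. If the gap is $\rho$, they hold even for algorithms whose answers lie in $[\opt,\rho\cdot\opt]$.
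\end{lemma}

\begin{proof}
Let $D$ be the data structure for the prior $R_X(X)$, whose optimum we know by (a). To \emph{test} a graph $Z$, query $D$ with $R_X(Z)$, and accept if the answer is its target $\beta$ (in the gap case, a number at most $\rho\beta$). If $Z\cong X$, then (b) forbids abstaining, so the test accepts. Otherwise it rejects every permitted response. With polynomial preprocessing, testing $Y$ therefore decides $\GI$ in polynomial time.

For the second implication, Merlin proves $X\not\cong Y$ by sending $D$. Arthur picks $X$ or $Y$ by a fair coin, renames its vertices uniformly at random, and tests the result, enforcing the query time bound. The round succeeds if he picked $X$ and the test accepts, or he picked $Y$ and it does not. He requires two independent rounds to succeed. If $X\not\cong Y$, the true $D$ convinces him. If $X\cong Y$, the tested graph is independent of the coin, so any message convinces him with probability $1/4$. Hence $\GI\in\mathsf{coMA}$.
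\end{proof}

All our reductions start from Kozen's graph $K$. Its vertices are the \emph{cells} $(i,u)\in[n]\times V(Y)$, with \emph{row} $i$ and \emph{column} $u$. Distinct cells $(i,u)$ and $(j,v)$ are adjacent if $i=j$, or $u=v$, or exactly one of $ij\in E(X)$ and $uv\in E(Y)$ holds. Rows and columns are cliques, and an independent set of size $n$ is precisely an isomorphism. So the independence number $\alpha$ of $K$ satisfies
\[
\alpha\le n,\qquad\text{with equality if and only if }X\cong Y.
\]
An isomorphism $Y\to Y'$ renames the columns of $K$ and fixes each row. Consequently, \emph{a construction from $K$ satisfies (b) as long as the only order it uses is the order of the rows.} This is true of every construction below, so we check only (a).

\subsection{Problems That Need No Order}\label{sec:free}

Let $\mu=|E(K)|$, and let $\tau=n^2-\alpha$ be the vertex cover number of $K$. The \emph{incidence graph} has vertex set $V(K)\cup E(K)$ and joins each edge to its two ends. In the table, the target is the listed optimum at $\alpha=n$. No better value is possible, so the target also serves as the threshold of the decision version.

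\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{lXl}
\hline
Problem & Instance & Optimum\\
\hline
\pr{Vertex Cover}; \pr{Clique} & $K$; its complement & $\tau$; $\alpha$\\
\pr{Set Cover}; \pr{Set Packing} & for each cell, the set of its edges & $\tau$; $\alpha$\\
\pr{Feedback Vertex Set} & $K$ with each edge directed both ways & $\tau$\\
\pr{Feedback Arc Set} & an arc $z^-z^+$ for each cell $z$; arcs $z^+w^-$ and $w^+z^-$ for each edge $zw$ & $\tau$\\
\pr{Steiner Tree} & the incidence graph and a root joined to all cells; unit weights; the non-cells are terminals & $\mu+\tau$\\
\pr{Max Cut} & a root $s$ joined to all cells; in place of each edge $e=zw$, a triangle $s\,e_z\,e_w$ and edges $ze_z$, $we_w$ & $4\mu+\alpha$\\
\pr{Max 2-SAT} & clauses $x\vee y$ and $\neg x\vee\neg y$ for each edge $xy$ of the \pr{Max Cut} instance & $n^2+9\mu+\alpha$\\
\hline
\end{tabularx}
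\end{center}

The first three lines are immediate. In the fourth, a cycle through $z^+w^-$ uses both $z^-z^+$ and $w^-w^+$. So it suffices to delete cell arcs, and they meet all cycles exactly when their cells cover $E(K)$. A Steiner tree with cell set $Z$ has $\mu+|Z|$ edges, and exists exactly when $Z$ is a vertex cover.

For \pr{Max Cut}, let $I$ be the set of cells on the side opposite $s$. The five edges replacing $zw$ contribute at best $3$ if $z,w\in I$, and at best $4$ otherwise. The total is $4\mu+|I|-|E(K[I])|$. Deleting one end of each edge inside $I$ shows that its maximum is $4\mu+\alpha$. In the last line, each of the $n^2+5\mu$ edges satisfies two clauses if it is cut and one if not.

For $k$-\pr{Median}, use the metric of the incidence graph, with the cells as facilities and $E(K)$ as clients, and open $n^2-n$ facilities. The cost is at least $\mu$, with equality exactly when they form a vertex cover. So the target is $\mu$.

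For $k$-\pr{Center}, make the cells of the incidence graph a clique and allow $n^2-n$ centers. A solution of radius $1$ remains one when a center in $E(K)$ is moved to one of its ends. So the optimum is $1$ if $\tau=n^2-n$, and at least $2$ otherwise. This gives gap $2-\varepsilon$.

\subsection{Problems That Need Ordered Clauses}\label{sec:clauses}

Take a variable $x_z$ for each cell and the following clauses, each written as a sequence:
\[
(x_{1,u},\dots,x_{n,u})\ \text{ for each column }u,\qquad
(\neg x_z,\neg x_w)\ \text{ for each ordered pair of adjacent cells}.
\]
The formula is satisfiable exactly when $\alpha=n$. Renaming columns maps clauses to clauses \emph{position by position}. We may therefore replace each clause by a gadget with its own new variables or vertices, and the gadget may read the literals in order.

\paragraph{3-SAT.}
Replace $(a,b)$ by $(a\vee b\vee y)\wedge(a\vee b\vee\neg y)$. Replace $(a_1,\dots,a_n)$ by the usual chain
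\[
(a_1\vee a_2\vee y_2)\wedge(\neg y_2\vee a_3\vee y_3)\wedge\dots\wedge(\neg y_{n-2}\vee a_{n-1}\vee a_n).
\]

\paragraph{Coloring.}
Take a triangle $T,F,B$, whose vertices name the three colors, and a triangle $x,\neg x,B$ for each variable. An \emph{or-gate} on vertices $a,b$ is a new triangle $a',b',o$ with edges $aa'$ and $bb'$. If $a$ and $b$ both have color $F$, the gate can be colored, and its output $o$ must get $F$. If their colors lie in $\{T,F\}$ and one is $T$, then $o$ can get $T$. Chain such gates along each clause and join the last output to $F$. The chromatic number is $3$ if the formula is satisfiable, and larger otherwise. This handles \pr{3-Coloring} and \pr{Coloring}, and the complement graph $J$ handles \pr{Clique Cover}.\footnote{This is Karp's version, which covers vertices. The appendix of~\cite{DDH} states the decision version that covers edges. For it, let $h=|E(J)|$, add $h+1$ pairwise non-adjacent vertices joined to all of $J$, and ask for $4h+3$ cliques. If three cliques cover $V(J)$, then $3(h+1)+h$ cliques suffice. Otherwise each new vertex needs four cliques of its own.}

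\subsection{Problems That Need Ordered Sets}\label{sec:sets}

\paragraph{Exact Cover.}
The universe $U$ consists of the rows, the cells, and a \emph{port} $(z,j)$ for each cell $z$ and each row $j$ other than its own. The sets, again written as sequences, are:
\begin{itemize}
\item $\mathrm{take}(z)$: the cell $z$, followed by its row;
\item $\mathrm{skip}(z)$: the cell $z$, followed by its ports $(z,j)$ in increasing order of $j$;
\item $\mathrm{link}(z,w)$: the ports $(z,j),(w,i)$, for non-adjacent cells $z,w$ in rows $i<j$.
\end{itemize}
An exact cover must take one cell $z_i$ from each row $i$ and skip all other cells. This leaves exactly the ports of $z_1,\dots,z_n$. For $i<j$, the only set that can still cover $(z_i,j)$ or $(z_j,i)$ is $\mathrm{link}(z_i,z_j)$. So an exact cover exists if and only if $\alpha=n$.

If $A$ is the incidence matrix of this system, then $Ax=\mathbf 1$ is the required \pr{0/1-Integer Linear Programming} instance. Exchanging elements and sets gives \pr{Hitting Set}, where, as in~\cite{Karp,DDH}, each set must be hit exactly once. Renaming columns maps sets to sets position by position, so the next two gadgets may use positions.

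\paragraph{3D-Matching.}
For each set $S=(x_1,\dots,x_r)$, put new points $a_1,\dots,a_r$ in the first part and $b_1,\dots,b_r$ in the second. The third part is $U$, padded with dummies to the same size. The triples of $S$ are $(a_t,b_t,x_t)$ and $(a_t,b_{t+1},d)$, for all $t$ modulo $r$ and all dummies $d$. The pairs $a_tb_t$ and $a_tb_{t+1}$ form a cycle, so a perfect matching uses only one kind of triple for $S$. The sets using the first kind partition $U$. Conversely, an exact cover leaves exactly as many pairs $a_tb_{t+1}$ in the unused sets as there are dummies.\footnote{In~\cite{DDH} the three coordinates share one ground set. To obtain that form, take the disjoint union of our three parts and include all three cyclic shifts of each triple. The result consists of three independent copies of our instance.}

\paragraph{Hamiltonian Cycle.}
Start with a vertex for each element of $U$. For each set $S=(x_1,\dots,x_r)$, add new \emph{blocks} $a_t\leftrightarrow c_t\leftrightarrow b_t$ for $0\le t\le r$, and the arcs
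\[
b_{t-1}\to x_t\to a_t\quad\text{and}\quad a_t\to b_{t-1}\qquad(1\le t\le r).
\]
Call $a_0$ and $b_r$ the \emph{ends} of $S$. Join any two ends of different sets in both directions.

Given an exact cover, traverse each of its sets from $a_0$ to $b_r$ through its elements. Traverse every other set from $b_r$ to $a_0$ using the arcs $a_t\to b_{t-1}$. These paths join up into a Hamiltonian cycle.

Conversely, a Hamiltonian cycle visits $c_t$, so it crosses block $t$ either forward ($a_tc_tb_t$) or backward ($b_tc_ta_t$). Apart from arcs inside blocks, $a_t\to b_{t-1}$ is the only arc leaving $a_t$ and the only arc entering $b_{t-1}$. Hence block $t$ is crossed backward exactly when this arc is used, and the same holds for block $t-1$. All blocks of a set thus have the same direction. A forward set uses all of its arcs $b_{t-1}\to x_t$, and a backward set uses none. Each element is entered once, so the forward sets partition $U$.

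For the undirected problem, replace each vertex $v$ by a path $v^-v\,v^+$ and each arc $uv$ by the edge $u^+v^-$. The middle vertices force a Hamiltonian cycle to follow all arcs in a consistent direction.

\paragraph{TSP.}
Let the last graph have $\nu$ vertices. Give its edges length $1$ and its non-edges length $L$, with target $\nu$. The choice $L=2$ gives \pr{Metric TSP}. The choice $L=\lceil\rho\nu\rceil+1$ gives gap $\rho$, for any polynomial-time computable factor $\rho=\rho(\nu)\ge1$.

\section{Conclusion: Proof of the Main Theorems}\label{sec:end}

For the algorithms, it remains to verify~\eqref{eq:sound}. By Lemmas~\ref{lem:unfold} and~\ref{lem:poly}, the deterministic bounds hold whenever the unfolding determines $\opt(G)$, and the randomized bounds hold whenever $P_G$ does.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Mark $s$ and $t$ by attributes. Deleting a cycle from a walk increases no coordinate of its weight, so both path problems have the same optimum over $s$-$t$ walks as over paths. The unfolding lists the weights of all these walks. For the tree problems, the monomials of $P_G$ list the weight multisets of all spanning trees.
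\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Mark each vertex of the given shortest path with its position. There are no negative cycles, so the $i$-th replacement distance is the least cost of an $s$-$t$ walk that never steps from position $i$ to position $i+1$. The unfolding determines this. For \pr{Negative Triangle}, the monomials of $P_G$ list the weight multisets of all triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
Record the initial vertex, owners, priorities, targets, weights and transition probabilities as attributes. A history of the game is a node of the unfolding, and a strategy chooses children at its player's nodes. In each game, the outcome of a play (for a given initial energy, where relevant) depends only on its sequence of attributes. An isomorphism of unfoldings therefore gives a bijection between the strategies of each player, under which corresponding pairs of strategies have the same distribution of outcomes. Winners and values are thus the same.
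\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Sections~\ref{sec:free}--\ref{sec:sets} give a one-sided reduction to every listed problem, with the required gaps for \pr{TSP} and $k$-\pr{Center}. Apply Lemma~\ref{lem:one}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ang} D. Angluin. Local and global properties in networks of processors. STOC 1980.
\bibitem{Bar} B. Barak. \emph{Introduction to Theoretical Computer Science}. Online textbook.
\bibitem{BBG} C. Berkholz, P. Bonsma, M. Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.} 60, 2017. arXiv:1509.08251.
\bibitem{BH} J. Bunch, J. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. \emph{Math. Comp.} 28, 1974.
\bibitem{CC} A. Cardon, M. Crochemore. Partitioning a graph in $O(|A|\log_2|V|)$. \emph{Theoret. Comput. Sci.} 19, 1982.
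\bibitem{Dah} E. Dahlhaus. Reduction to NP-complete problems by interpretations. In \emph{Logic and Machines}, LNCS 171, 1984.
\bibitem{DDH} D. Dorfman, S. D\"oring, M. G. Herold, D. Neuen, J. Spoerhase, D. Nanongkai, Z. Wu. Can we break fine-grained and NP-hardness barriers if we've seen the graph before? The Isomorphic-Priors model. FOCS 2026. arXiv:2609.37979.
\bibitem{GJS} M. Garey, D. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.
\bibitem{GMW} O. Goldreich, S. Micali, A. Wigderson. Proofs that yield nothing but their validity. \emph{J. ACM} 38, 1991.
\bibitem{GK} S. Guha, S. Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms} 31, 1999.
\bibitem{Hop} J. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}, 1971.
\bibitem{HN} W.-L. Hsu, G. Nemhauser. Easy and hard bottleneck location problems. \emph{Discrete Appl. Math.} 1, 1979.
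\bibitem{JW} J. Jacobs, T. Wi{\ss}mann. Fast coalgebraic bisimilarity minimization. POPL 2023. arXiv:2204.12368.
\bibitem{Karp} R. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{KSW} L. Kou, L. Stockmeyer, C. K. Wong. Covering edges by cliques with regard to keyword conflicts and intersection graphs. \emph{Commun. ACM} 21, 1978.
\bibitem{Koz} D. Kozen. A clique problem equivalent to graph isomorphism. \emph{SIGACT News} 10, 1978.
\bibitem{LG} L. Lov\'asz, P. G\'acs. Some remarks on generalized spectra. \emph{Z. Math. Logik Grundlagen Math.} 23, 1977.
\bibitem{LT} A. Lozano, J. Tor\'an. On the nonuniform complexity of the graph isomorphism problem. Structure in Complexity Theory, 1992.
\bibitem{PT} R. Paige, R. Tarjan. Three partition refinement algorithms. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{Sch} J. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.
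\bibitem{Sip} M. Sipser. \emph{Introduction to the Theory of Computation}. PWS, 1997.
\bibitem{Val} A. Valmari. Fast brief practical DFA minimization. \emph{Inform. Process. Lett.} 112, 2012.
\end{thebibliography}

\end{document}
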